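# Tree-independence number two is polynomial, three is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding whether a graph has tree-independence number at most $k$ is easy for $k=1$ and is known to be NP-complete for every fixed $k\ge4$. We settle the two remaining cases: the problem is solvable in polynomial time for $k=2$ and is NP-complete for $k=3$. The same dichotomy follows for induced matching treewidth. One step of the algorithm resembles the idea, studied by Milanič, Penev, Pivač and Vušković, of covering minimal separators by two cliques.

## 1. Introduction

The *independence number* of a tree decomposition of a graph $G$ is the largest size of a stable set contained in a bag. The *tree-independence number* $\text{tree-}\alpha(G)$ is its minimum over all tree decompositions of $G$. The parameter was introduced independently by Yolov [11] and by Dallard, Milanič and Štorgel [5]. The latter authors asked for the complexity of deciding $\text{tree-}\alpha(G)\le k$ for fixed $k\ge2$.

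### Previous results

- The graphs with $\text{tree-}\alpha(G)\le1$ are the chordal graphs, which can be recognized in linear time.
- Dallard, Fomin, Golovach, Korhonen and Milanič [4] proved NP-completeness for every fixed $k\ge4$. They left $k=2$ and $k=3$ open.
- The same paper gives a $2^{O(k^2)}n^{O(k)}$-time algorithm that either finds a decomposition of independence number at most $8k$ or concludes that $\text{tree-}\alpha(G)>k$. For $k=2$ the guarantee is $16$.
- Chudnovsky and Maier [3] recently solved a related problem from [4]. They find in polynomial time a single $u$–$v$ separator of independence number at most two, if one exists.

To our knowledge, both cases of the recognition problem have remained open.

### New results

**Theorem 1.** There is a polynomial-time algorithm that, given a graph $G$, either constructs a tree decomposition of independence number at most $2$ or correctly reports that none exists.

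**Theorem 2.** Deciding whether $\text{tree-}\alpha(G)\le3$ is NP-complete.

The exponent in Theorem 1 is a large absolute constant, which we do not optimize.

The *induced matching treewidth* $\text{tree-}\mu(G)$ is the minimum, over all tree decompositions, of the largest size of an induced matching whose edges all meet one bag. Its recognition problem for $k\in\{2,3\}$ is stated as open in [6].

**Corollary 3.** Each of the problems "$\text{tree-}\alpha(G)\le k$?" and "$\text{tree-}\mu(G)\le k$?" is polynomial-time solvable for $k\le2$ and NP-complete for every fixed $k\ge3$.

*Proof.* For $\text{tree-}\alpha$, combine Theorems 1 and 2 with the results above. For $\text{tree-}\mu$, use two identities of Yolov [11] (see also [4]). First, $\text{tree-}\mu(G)=\text{tree-}\alpha(L(G)^2)$, where $L(G)^2$ is the square of the line graph. Second, $\text{tree-}\alpha(G)=\text{tree-}\mu(G')$, where $G'$ is obtained by attaching a pendant vertex to every vertex of $G$. ∎

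Theorem 2 also shows that, unless P = NP, no $n^{f(k)}$-time algorithm approximates the tree-independence number with ratio less than $4/3$. The bound in [4] was $5/4$.

### Method and credit

Milanič, Penev, Pivač and Vušković [8] study graphs through clique covers of their minimal separators. They emphasize *bisimplicial* separators, which are unions of two cliques. Similar covers appear below for parts of the separators of an unknown tree decomposition.

The usual dynamic program over minimal separators [1, 2] is too slow here. The *complete prism* of [8], two $n$-vertex cliques joined by a perfect matching, already has $2^n-2$ bisimplicial minimal separators. We proceed in three steps.

1. Every relevant separator consists of a set from a polynomial list together with a bisimplicial remainder. Chudnovsky and Maier [3] proved a statement of this kind. We show that in our setting *the two covering cliques can be listed too* (Section 3).
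2. Every relevant separator can be moved to one of polynomially many positions by exchanging one clique for another, while the part beyond it stays decomposable (Section 4). This is the main step.
3. The part of the decomposition between these positions can be found by 2-SAT (Section 5).

Following [4], we use iterative compression [9] and cover unknown sets by bags of a known decomposition. Yolov [11] used 2-SAT to find separators. The extremal choice of a nonadjacent pair in Section 5 is similar to one in [3].

The hardness proof (Section 6) modifies a complete prism. It forces sets into bags by adding nonadjacent common neighbours, as in [4, 5] and in the related gadget of [8].

## 2. Preliminaries

Graphs are finite and simple, and cliques may be empty. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. We write $N[x,y]$ for $N[\{x,y\}]$. Components are identified with their vertex sets, and a component of $X$ means a component of $G[X]$.

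A *triad* is a stable set of size three. A *2-decomposition* is a tree decomposition whose bags are triad-free. If $X$ is triad-free, then:

- **(F1)** $X\setminus N[x]$ is a clique for every $x\in X$;
- **(F2)** $X\subseteq N[x,y]$ for all distinct nonadjacent $x,y\in X$.

We use the following standard facts.

- The nodes whose bags meet a given connected set form a subtree.
- Pairwise intersecting subtrees of a tree have a common node (the Helly property). If no three subtrees in a family are pairwise disjoint, then two nodes suffice to meet them all.
- Completing all bags to cliques gives a chordal graph, each of whose cliques lies in a bag. Conversely, every chordal graph has a tree decomposition into cliques.
- A tree decomposition of an $n$-vertex graph can be reduced to at most $n$ bags by merging adjacent nested bags. We always do this before storing one.

A *minimal triangulation* is an edge-minimal chordal supergraph on the same vertex set.

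**Theorem 4** (Bouchitté and Todinca [2]). Let $\Omega$ be a maximal clique of a minimal triangulation of a graph $F$. Then no component $M$ of $F-\Omega$ has $N_F(M)=\Omega$. Moreover, any two vertices of $\Omega$ that are nonadjacent in $F$ have neighbours in a common component of $F-\Omega$.

Until the end of Section 5, $G$ is connected and has $n$ vertices.

A component $C$ of $G-S$ is *full* if $N(C)=S$. A *block* is a nonempty connected set $C$ such that $G-N(C)$ has a full component other than $C$. We note:

- **(F3)** If $E$ is nonempty and connected, then every component $M$ of $G-N[E]$ is a block.

Indeed, $N(M)\subseteq N(E)$, so the component of $G-N(M)$ containing $E$ is full.

A *witness* for a set $K$ is a 2-decomposition of $G[N[K]]$ with a bag that includes $N(K)$. We call $K$ *good* if it has a witness. Our task is to decide whether $V(G)$ is good.

A pair $(C,D)$ is *tight*, with *separator* $S$, if $C$ and $D$ are distinct full components of $G-S$ and there are $x\in C$ and $y\in D$ such that $S\cup\{x\}$ and $S\cup\{y\}$ are triad-free.

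**Lemma 5.** Let $K$ be a good set that is either a block or $V(G)$. There is a triad-free set $\Omega$ with $N(K)\subsetneq\Omega\subseteq N[K]$ such that:

- (a) any two nonadjacent vertices of $\Omega$ have neighbours in a common component of $G-\Omega$;
- (b) every component $C$ of $K\setminus\Omega$ is a good block, and $\Omega\setminus N(C)$ is a nonempty subset of a full component $D$ of $G-N(C)$;
- (c) every pair $(C,D)$ as in (b) is tight.

*Proof.* Let $F$ be obtained from $G[N[K]]$ by completing $N(K)$ to a clique. Completing the bags of a witness gives a chordal supergraph of $F$, which contains a minimal triangulation $H$ of $F$. Every clique of $H$ is triad-free in $G$. Let $\Omega$ be a maximal clique of $H$ that includes $N(K)$. By Theorem 4, $\Omega\ne N(K)$.

The components of $F-\Omega$ are the components of $K\setminus\Omega$. They are also components of $G-\Omega$, with the same neighbourhoods. So Theorem 4 gives (a), except for pairs inside $N(K)$. Such pairs have neighbours in a full component of $G-N(K)$ other than $K$.

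Let $C$ be a component of $K\setminus\Omega$. It is good, because $N(C)$ is a clique of the chordal graph $H[N[C]]$. By Theorem 4 there is $y\in\Omega\setminus N(C)$. Let $D$ be the component of $G-N(C)$ containing $y$. By (a), $\Omega\subseteq N[D]$. This proves (b).

For (c), the set $N(C)\cup\{y\}\subseteq\Omega$ is triad-free. Applying the first paragraph to the good block $C$ gives $x\in C$ with $N(C)\cup\{x\}$ triad-free. ∎

For every such $K$, fix one such $\Omega$ and call it the *top bag* of $K$. The components of $K\setminus\Omega$ are the *children* of $K$. Top bags are used only in the analysis.

## 3. Listing the cliques that cover a separator

In Sections 3–5 we are given a vertex $r$ and a 2-decomposition $\mathcal R$ of $G-r$ with at most $n$ bags, called *reference bags*. Iterative compression will supply $\mathcal R$.

We call a set constructed in a proof **guessable** if a polynomial-time procedure outputs it when given $G$, $r$, $\mathcal R$ and suitable advice. The advice consists of $O(1)$ vertices, reference bags and integers from $\{0,\dots,n\}$, and $O(1)$ bits. The procedure and the constants depend only on the construction, not on $G$ or on the separator under discussion. Running the procedure on all possible advice gives a polynomial list that contains every set arising from that construction.

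Boolean combinations of boundedly many guessable sets are guessable. So are the neighbourhood of a guessable set, each of its components, and each component of its complement. The advice can also specify which case of a proof applies.

**Lemma 6.** Let $(C,D)$ be a tight pair with separator $S$. There are a guessable set $Y\subseteq S\cup D$ and a guessable clique $Q$ such that $S\subseteq Y\cup Q$.

*Proof.* We use the following observation.

> $(*)$ Let $E\subseteq V(G)\setminus\{r\}$ be nonempty and connected, and let $F\subseteq N(E)\setminus\{r\}$ be a clique. Then there are $z\in E$ and a guessable clique $Q$ with $r\notin Q$ and $F\subseteq N[z]\cup Q$.

Indeed, by the Helly property, some reference bag $X$ includes $F$ and contains a vertex $z\in E$. Take $Q=X\setminus N[z]$, which is a clique by (F1).

Choose $y\in D$ with $S\cup\{y\}$ triad-free. Then $S\setminus N[y]$ is a clique.

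Suppose first that $r\notin D$. Apply $(*)$ with $E=D$ and $F=S\setminus(N[y]\cup\{r\})$, and put $Y=N[y,z]\cup(S\cap\{r\})$.

Now suppose that $r\in D$. The first case applies to $(D,C)$. It gives a guessable set $Y'\subseteq S\cup C$ and a guessable clique $Q'$ with $r\notin Q'$ and $S\subseteq Y'\cup Q'$. Let $D^-$ be the component of $G-(Y'\cup Q')$ containing $r$. It is guessable, and it is a component of $D\setminus Q'$.

If $D^-=D$, take $Y=N(D^-)$ and $Q=\emptyset$. Otherwise let $E=D\setminus D^-$. This set is connected: it consists of the nonempty clique $D\cap Q'$ and the other components of $D\setminus Q'$, each of which has a neighbour in that clique. Apply $(*)$ with $F=S\setminus(N[y]\cup N[D^-])$, and put $Y=N[y,z]\cup N[D^-]$. ∎

Applying the lemma to both $(C,D)$ and $(D,C)$ gives guessable sets $Y,Y'$ and guessable cliques $Q,Q'$ with
$$Y\cap Y'\ \subseteq\ S\ \subseteq\ (Y\cap Y')\cup Q\cup Q'.$$
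This is the bisimplicial description mentioned in the introduction.

## 4. Moving a separator to a guessable position

The separator $S$ itself need not be guessable. The next lemma replaces it by a guessable set $T$, obtained by removing one clique from $S$ and adding another. Part (iv) records an order in which the exchange can be made without creating a triad.

**Lemma 7.** Let $(C,D)$ be a tight pair with separator $S$, and suppose that $C$ is good. There are guessable sets $Z,T$ and guessable cliques $A,B$ such that the following hold, where $P=T\setminus S$.

- (i) $T$ is triad-free, $S\cup T\subseteq Z$, and $Z\cap C=P$.
- (ii) $P\subseteq A\subseteq T$ and $S\setminus T\subseteq B$.
- (iii) Every component of $C\setminus P$ is a good block.
- (iv) There is a function $\tau:P\to\mathbb N$ with the following property. Suppose that $p\in P$ and $b\in S\setminus T$ are adjacent or have neighbours in a common component of $C\setminus P$. If $\{b,u,w\}$ is a triad with $u,w\in T$, then one of $u,w$ belongs to $P$ and has a larger $\tau$-value than $p$.

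*Proof.* Suppose that some guessable set includes $S$ and is disjoint from $C$. Then $C$ is a component of its complement, so $S=N(C)$ is guessable. The lemma then holds with $Z=T=S$ and $A=B=\emptyset$. We call this the *trivial outcome*.

Take $Y\subseteq S\cup D$ and $Q$ from Lemma 6. If $Q\cap C=\emptyset$, then $Y\cup Q$ gives the trivial outcome. So assume that $Q\cap C\ne\emptyset$.

### Step 1. Follow the clique $Q$ through the top bags

Put $C_0=C$ and $\Omega_0=S$. Given a good block $C_{i-1}$ that meets $Q$, let $\Omega_i$ be its top bag. Since $Q$ is a clique, $Q\subseteq N[C_{i-1}]$. If $Q\subseteq\Omega_i$, stop and put $m=i$. Otherwise $Q\setminus\Omega_i$ lies in one child of $C_{i-1}$, which we call $C_i$. The blocks shrink strictly, so the process stops.

For $0\le i<m$, write $S_i=N(C_i)$. Then
$$Q\subseteq N[C_i],\qquad S_i=\Omega_i\cap\Omega_{i+1},\qquad \emptyset\ne\Omega_{i+1}\setminus S_i\subseteq C_i. \tag{1}$$
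Every $\Omega_i$ is a subset of $S\cup C$, and
$$S\cap\Omega_{i+1}=S\cap S_i\subseteq S\cap\Omega_i. \tag{2}$$

Let $t\in\{0,\dots,m\}$ be the largest index satisfying the following conditions, which hold for $t=0$.

- **(R1)** $\Omega_0\cap C\subseteq\Omega_1\cap C\subseteq\dots\subseteq\Omega_t\cap C$.
- **(R2)** $\Omega_t\cap C$ is a clique.
- **(R3)** $S\setminus\Omega_t$ is a clique.

### Step 2. Trim $Q$

**Claim 1.** There is a guessable set $Q'\subseteq Q$ with $Q\cap S\subseteq Q'\subseteq\Omega_t$.

If $t=m$, take $Q'=Q$. Let $t<m$. By (1), it suffices to find a guessable $Q'\subseteq Q$ that includes $Q\cap S$ and avoids $C_t$. Note that a connected set that includes $D$ and avoids $S_t$ is disjoint from $N[C_t]$. One of the three conditions fails for $t+1$.

*Case 1: (R1) fails.* Choose $x\in(\Omega_t\cap C)\setminus\Omega_{t+1}$. Then $x\notin N[C_t]$. Let $\widetilde D$ be the component of $G-(N[x]\cup\Omega_t)$ that includes $D$. It is disjoint from $N[C_t]$.

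Fix $d\in D$. For $q\in Q$, let $\rho(q)$ be the size of the component of $G-N[x,q]$ containing $d$, with $\rho(q)=0$ if $d\in N[x,q]$.

If $q\in Q\cap C_t$, then $q\notin N[x]$ and $\widetilde D$ avoids $N[x,q]$. Hence $\rho(q)\ge|\widetilde D|$.

If $q\in(Q\cap S)\setminus N[x]$, then $q\in S_t\subseteq\Omega_t$ by (1), so $\Omega_t\subseteq N[x,q]$ by (F2). The component counted by $\rho(q)$, if it exists, is therefore a subset of $\widetilde D$. It misses a neighbour of $q$ in $D$. Hence $\rho(q)<|\widetilde D|$.

With advice $x$, $d$ and the integer $|\widetilde D|$, we can thus take
$$Q'=\{q\in Q:\ q\in N[x]\ \text{ or }\ \rho(q)<|\widetilde D|\}.$$

*Case 2: (R2) fails.* Choose distinct nonadjacent $x,y\in\Omega_{t+1}\cap C$. Let $\widetilde D$ be the component of $G-N[x,y]$ that includes $D$. It is guessable. By (F2) it avoids $S_t$, so it is disjoint from $N[C_t]$. Since $S\subseteq N[\widetilde D]$, we can take $Q'=Q\cap N[\widetilde D]$.

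*Case 3: (R3) fails.* Choose distinct nonadjacent $x,y\in S\setminus\Omega_{t+1}$. Neither belongs to $N[C_t]$, and $S\subseteq N[x,y]$ by (F2). Take $Q'=Q\cap N[x,y]$.

This proves Claim 1.

Put $Y^+=Y\cup Q'$. This set is guessable, includes $S$, and satisfies $Y^+\cap C\subseteq\Omega_t$. If $t=0$, it gives the trivial outcome. So let $t\ge1$, put $j=t-1$, and choose $a\in\Omega_t\cap C_j$.

By (1), (2) and (R1),
$$S\cap S_j\ \subseteq\ \Omega_i\ \subseteq\ S\cup S_j\qquad(0\le i\le j). \tag{3}$$
Also $S_j\setminus S\subseteq\Omega_t\cap C$ and $S\setminus S_j=S\setminus\Omega_t$. So (R2) and (R3) give
$$S_j\setminus S\text{ is a clique contained in }N[a],\qquad S\setminus S_j\text{ is a clique}. \tag{4}$$

Let $D'$ be the component of $G-S_j$ that includes $D$. The pair $(C_j,D')$ is tight. For $j=0$ this is the hypothesis. For $j\ge1$, the nonempty set $\Omega_j\setminus S_j$ lies in $S=N(D)$ by (3), and hence in $D'$. So Lemma 5(c) applies.

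### Step 3. Construct $T$

**Claim 2.** There is a guessable connected set $E$ with $D\subseteq E\subseteq D'$ such that $N(E)$ is triad-free and $N(E)\subseteq S\cup S_j$.

Let $L$ be the component of $G-(Y^+\setminus\{a\})$ containing $a$. It is guessable, and $L\subseteq C$ because it avoids $S$.

We show that $S_j\subseteq N[L]$. Let $s\in S_j$ be nonadjacent to $a$. By Lemma 5(a), $s$ and $a$ have neighbours in a common component $M$ of $G-\Omega_t$. Since $a\in C_j$, we have $M\subseteq C_j\setminus\Omega_t$. Thus $M$ avoids $Y^+$, and so $M\subseteq L$, as required.

Consequently, the component $E_0$ of $G-N[L]$ that includes $D$ satisfies $D\subseteq E_0\subseteq D'$. It is guessable.

Apply Lemma 6 to $(D',C_j)$. We get a guessable set $Y_1\subseteq N[C_j]$ and a guessable clique $Q_1$ with $S_j\subseteq Y_1\cup Q_1$. Define the guessable set
$$J=(Y^+\cup N[a])\cap(Y_1\cup Q_1).$$
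The sets $Q'$, $N[a]$ and $Y_1$ lie in $N[C_j]$, which avoids $D'$. Together with (4), this gives
$$S_j\subseteq J,\qquad J\cap D'\subseteq Y\cap Q_1. \tag{5}$$

Start with $E=E_0$ and apply the following rules for as long as possible, breaking ties by a fixed vertex order.

1. If $N(E)\not\subseteq J$, add a vertex of $N(E)\setminus J$ to $E$.
2. If $N(E)\subseteq J$ and $N(E)$ includes a triad, add to $E$ the vertex of that triad that lies in $Q_1$.

We check that the rules are well defined and preserve $E\subseteq D'$. Suppose that $E\subseteq D'$, so that $N(E)\subseteq D'\cup S_j$. Rule 1 adds a vertex of $D'$, by (5). In Rule 2, the triad is not contained in the triad-free set $S_j$, so it has a vertex in $J\cap D'\subseteq Q_1$. Since $Q_1$ is a clique, this is its only vertex in $Q_1$.

The final set $E$ is connected and is computed from $E_0$, $J$ and $Q_1$ without further advice. Its neighbourhood is triad-free and lies in $J\cap(D'\cup S_j)\subseteq Y\cup S_j$. It also avoids $D$, so it lies in $S\cup S_j$. This proves Claim 2.

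Put $T=N(E)$ and $Z=Y\cup T$. Since $S\subseteq N[D]\subseteq E\cup T$ and $E$ avoids $S_j$, we have
$$S\cap S_j\subseteq T,\qquad S\setminus T\subseteq E\cap(S\setminus S_j),\qquad P\subseteq S_j\setminus S\subseteq C. \tag{6}$$
In particular, $P$ and $S\setminus T$ are cliques, by (4).

### Step 4. Verify (i) and (ii)

By (1) and (6), $S\cap Q\subseteq S\cap S_j\subseteq T$. Hence $S\setminus T\subseteq Y$. Since $Y$ avoids $C$, (i) follows.

Suppose that a clique $F$ satisfies $F_0\subseteq F\subseteq F_0\cup F_1$, where $F_0$ is guessable and $F_1$ is a guessable clique. Then $F$ is contained in the guessable clique
$$F_0\cup\{v\in F_1:F_0\subseteq N[v]\}.$$

For $F=P$, use $F_0=T\setminus(Y\cup Q)$ and $F_1=Q\cap T$. This gives $A$.

For $F=S\setminus T$, apply Lemma 6 to $(D,C)$. It gives a guessable set $Y_2\subseteq S\cup C$ and a guessable clique $Q_2$ with $S\subseteq Y_2\cup Q_2$. Since $Y\cap Y_2\subseteq S$ and $S\setminus T\subseteq Y$, we can use $F_0=(Y\cap Y_2)\setminus T$ and $F_1=Q_2$. This gives $B$.

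### Step 5. Verify (iii)

Let $M$ be a component of $C\setminus P$. It avoids $T=N(E)$, so either $M\subseteq E$ or $M\cap N[E]=\emptyset$.

*Suppose that $M\subseteq E$.* Then $M$ avoids $S$, $S_j$ and $C_j$. Let $i\in\{1,\dots,j\}$ be least with $M\not\subseteq C_i$. By (3), $M\subseteq C_{i-1}\setminus\Omega_i$. So $M$ lies in a child $M'\ne C_i$ of $C_{i-1}$. This child avoids $N[C_i]$, which includes $S_j$ and hence $P$. Thus $M=M'$. In particular, $M$ is a good block, and
$$N(M)\subseteq\Omega_i\quad\text{for some }i\le j. \tag{7}$$

*Suppose that $M\cap N[E]=\emptyset$.* Since $N(M)\subseteq S\cup P\subseteq N[E]$, the set $M$ is a component of $G-N[E]$. It is a block by (F3), and $N(M)\subseteq T$. It remains to find a witness for $M$.

Take the path of bags $\Omega_0,\dots,\Omega_j$. Attach a witness for $C_j$ to $\Omega_j$. For $1\le i\le j$, attach to $\Omega_i$ a witness for each child of $C_{i-1}$ other than $C_i$. Each witness is attached through a bag that includes the neighbourhood of its block. The result is a 2-decomposition of $G[N[C]]$.

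Add $P$ to each of $\Omega_0,\dots,\Omega_j$. This is still a tree decomposition, because $P\subseteq\Omega_j$. Now intersect all bags with $M\cup T$. The first bag becomes $T$.

A triad in one of the resulting bags would have to lie in a bag of the path and contain a vertex $p\in P$. By (3) and (4), every vertex of that bag outside $S$ is equal or adjacent to $p$. So the other two vertices of the triad lie in $S\cap(M\cup T)\subseteq T$. This is impossible, since $T$ is triad-free. Restricting the decomposition to $N[M]$ therefore gives a witness for $M$.

### Step 6. Verify (iv)

For $p\in P$, let $\tau(p)$ be the least $i$ with $p\in\Omega_i$. Then $1\le\tau(p)\le j$.

Let $p,b,u,w$ be as in (iv). We first find $i\le j$ with $p,b\in\Omega_i$. If $p$ and $b$ are adjacent, take $i=\tau(p)$. Then $p\in C_{i-1}$ by (1), and so $b\in S_{i-1}\subseteq\Omega_i$. Otherwise $p$ and $b$ have neighbours in a component $M$ of $C\setminus P$. Since $b\in E$ by (6), we have $M\subseteq E$, and (7) applies.

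As $\Omega_i$ is triad-free, we may assume that $u\notin\Omega_i$. By (3), $u\notin S\cap S_j$. Also $u\notin S\setminus S_j$, because that set is a clique containing $b$. Hence $u\in T\setminus S=P$. By (R1), $\tau(u)>i\ge\tau(p)$. ∎

## 5. The algorithm

Let $\mathcal K$ consist of the following sets:

- $V(G)$;
- all components of $G-Z$, where $Z$ ranges over the polynomial list of candidates given by Lemma 7;
- all components of $G-(X\cup X'\cup\{r\})$, where $X$ and $X'$ are reference bags, possibly equal.

This family is computable in polynomial time.

**Lemma 8.** There is a polynomial-time procedure that, given $K\in\mathcal K$ and a table of witnesses for some members of $\mathcal K$, either outputs a witness for $K$ or fails. It succeeds whenever $K$ is good, $K$ is a block or $V(G)$, and the table has a witness for every good block in $\mathcal K$ smaller than $K$.

*Proof.* We describe a construction that succeeds under these assumptions when given suitable advice, of the kind allowed in Section 3. The procedure tries all advice and checks each result, so it never outputs an invalid witness.

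### Step 1. Reduce to a known set $U$

Let $\Omega$ be the top bag of $K$. Among the subtrees of $\mathcal R$ that correspond to the vertices of $\Omega\setminus\{r\}$, no three are pairwise disjoint. Hence $\Omega\subseteq W:=X\cup X'\cup\{r\}$ for some reference bags $X,X'$, which we guess. Every stable subset of $W$ has at most five vertices.

Let $C_1,\dots,C_k$ be the children of $K$ that meet $W$, and put $S_i=N(C_i)$. Let $I_i$ be a maximal stable subset of $C_i\cap W$. The union of the $I_i$ is stable, so $k\le5$ and we can guess all the $I_i$.

By Lemma 5, Lemma 7 applies to each $C_i$. Guess the resulting sets $Z_i,T_i,A_i,B_i$. The sets $P_i=T_i\setminus S_i$ remain unknown. Compute
$$U=\Bigl((W\cap N[K])\setminus\bigcup_i\bigl(N[I_i]\setminus Z_i\bigr)\Bigr)\ \cup\ \bigcup_iT_i .$$
We claim that
$$U=\Omega\cup P_1\cup\dots\cup P_k. \tag{8}$$
No vertex of $\Omega$ is removed, because $\Omega\cap N[I_i]\subseteq S_i\subseteq Z_i$. Every other vertex of $W\cap N[K]$ lies in some $C_i\cap W\subseteq N[I_i]$, so it survives only if it lies in $Z_i\cap C_i=P_i$. Finally, $P_i\subseteq T_i\subseteq\Omega\cup P_i$. This proves (8).

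A component of $K\setminus U$ is of one of two kinds. It may be a child of $K$ that avoids $W$, in which case it is a component of $G-W$. Otherwise it is a component of some $C_i\setminus P_i$, and hence of $G-Z_i$ by Lemma 7(i). In both cases it is a good block in $\mathcal K$ that is smaller than $K$. So the table has a witness for it.

Let $G^*$ be obtained from $G[U]$ by completing $N(M)$ to a clique for every component $M$ of $K\setminus U$. Write $N^*$ for neighbourhoods in $G^*$. Triads always refer to $G$.

It suffices to find a tree decomposition of $G^*$ with triad-free bags, one of which includes $N(K)$. Each $N(M)$ then lies in a bag, and attaching the stored witnesses gives a witness for $K$.

### Step 2. Formulate constraints

Compute
$$A_i'=\Bigl\{p\in A_i\setminus\Bigl(N(K)\cup\bigcup_{h\ne i}T_h\Bigr):\ N^*[p]\subseteq T_i\cup B_i\Bigr\},\qquad A'=\bigcup_iA_i'.$$
The sets $A_i'\subseteq T_i$ are pairwise disjoint cliques. A vertex $p\in P_i$ lies in $C_i$, so it avoids $N(K)$ and every $T_h$ with $h\ne i$. It also satisfies $N^*[p]\subseteq S_i\cup P_i\subseteq T_i\cup B_i$. Hence $P_i\subseteq A_i'$.

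Define a digraph on $A'$ as follows. Consider each $i$, each $p\in A_i'$, each $b\in N^*(p)\setminus T_i$, and each triad $\{b,u,w\}$ with $u,w\in T_i$. At most one of $u,w$ belongs to $A_i'$. If one does, add an arc from $p$ to it. Otherwise add a loop at $p$. Loops count as directed cycles.

We seek a set $\Pi\subseteq A'$ such that:

- **(C1)** no edge of $G^*$ joins $\Pi\cap A_i'$ to $\Pi\cap A_h'$ with $i\ne h$;
- **(C2)** every arc that starts in $\Pi$ ends in $\Pi$, and no vertex of $\Pi$ lies on a directed cycle of the digraph;
- **(C3)** $\Pi$ meets every triad in $U$.

The set $\Pi^*=\bigcup_iP_i$ is a solution. Condition (C1) holds because $N^*[P_i]\subseteq S_i\cup P_i$. Condition (C3) holds because $U\setminus\Pi^*=\Omega$. For (C2), let $p\in P_i$ and $b\in N^*(p)\setminus T_i$. Then $b\in S_i\setminus T_i$, and $p,b$ are adjacent in $G$ or have neighbours in a common component of $C_i\setminus P_i$. By Lemma 7(iv), every arc from $P_i$ therefore ends in $P_i$ and strictly increases $\tau$.

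### Step 3. Find a solution by 2-SAT

Use one Boolean variable for each $v\in A'$, expressing $v\in\Pi$. Conditions (C1) and (C2) are conjunctions of clauses of size at most two.

To handle (C3), we compute for every triad $\Delta\subseteq U$ a set $\Delta'\subseteq\Delta\cap A'$ of size at most two that meets $\Pi^*$. We then require $\Pi$ to meet $\Delta'$. The resulting 2-CNF formula is satisfied by $\Pi^*$, and all its solutions satisfy (C1)–(C3).

For each $i$, guess a pair $e_i$ of distinct nonadjacent vertices of $\Omega$ that maximizes $|A_i'\setminus N[e_i]|$, and put $F_i=A_i'\setminus N[e_i]$. If $\Omega$ is a clique, put $F_i=\emptyset$. By (F2), $F_i$ avoids $\Omega$, so $F_i\subseteq P_i$.

If $\Delta\not\subseteq A'$, take $\Delta'=\Delta\cap A'$. Otherwise write $\Delta=\{a\}\cup e$ with $a\in A_i'$ and $|e|=2$. The pair $e$ avoids the clique $A_i'$. Use the first applicable rule.

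1. If $a\in F_i$, take $\Delta'=\{a\}$.
2. If some $u\in e$ has a neighbour in $F_i$, take $\Delta'=\Delta\setminus\{u\}$. Here $u\notin\Pi^*$, because $\Pi^*$ satisfies (C1).
3. Otherwise take $\Delta'=e$. Here $A_i'\setminus N[e]$ includes $F_i\cup\{a\}$, which is larger than $F_i$. So $e\not\subseteq\Omega$ by the choice of $F_i$.

In every case $\Delta'$ meets $\Pi^*$. We solve the formula and obtain a solution $\Pi$.

### Step 4. Build the decomposition

Use $U\setminus\Pi$ as a central bag. It includes $N(K)$, and it is triad-free by (C3).

For each $i$ with $\Pi\cap A_i'\ne\emptyset$, use (C2) to order this set as $p_1,\dots,p_s$ so that every arc from $p_\ell$ ends in $\{p_1,\dots,p_{\ell-1}\}$. Form a path with bags
$$X_\ell=\bigl(T_i\cup N^*[\{p_1,\dots,p_\ell\}]\bigr)\setminus\{p_1,\dots,p_{\ell-1}\}\qquad(1\le\ell\le s),$$
and join $X_s$ to the central bag.

This is a tree decomposition of $G^*$. By (C1) and the definition of $A_h'$, the path for $i$ contains no vertex of $\Pi\cap A_h'$ with $h\ne i$. The vertex $p_\ell\in T_i$ occurs exactly in $X_1,\dots,X_\ell$. A vertex outside $\Pi$ occurs in the central bag and in a final segment, possibly empty, of each path. An edge with no end in $\Pi$ lies in the central bag. Any other edge lies in $X_\ell$, where $p_\ell$ is its earliest end in $\Pi$.

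Suppose that $X_\ell$ includes a triad. We have $X_\ell\subseteq T_i\cup B_i$, where $T_i$ is triad-free and $B_i$ is a clique. So the triad has exactly one vertex $b$ outside $T_i$, and $b\in N^*(p_g)$ for some $g\le\ell$. This triad gives rise to an arc from $p_g$. By (C2) the arc is not a loop, so it ends at a vertex of the triad. That vertex belongs to $\{p_1,\dots,p_{g-1}\}$, which is disjoint from $X_\ell$. This contradiction completes the proof. ∎

**Proof of Theorem 1.** Given $G$, $r$ and $\mathcal R$, process the members of $\mathcal K$ in order of increasing size. Run the procedure of Lemma 8 on each, and store every witness found. By induction, every good block in $\mathcal K$ receives a witness. Hence $V(G)$ receives one if and only if $\text{tree-}\alpha(G)\le2$.

It remains to supply $\mathcal R$. We treat the components of the input separately, so assume that it is connected. Order its vertices $v_1,\dots,v_n$ so that every $G_i=G[\{v_1,\dots,v_i\}]$ is connected. The graph $G_1$ has a one-bag 2-decomposition. For $i=2,\dots,n$, run the algorithm above on $G_i$, with $r=v_i$ and with the decomposition of $G_{i-1}$ as $\mathcal R$.

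If some $G_i$ has no 2-decomposition, then neither does $G$, since decompositions restrict to induced subgraphs. Otherwise the last round outputs a 2-decomposition of $G$. ∎

## 6. NP-completeness for three

**Proof of Theorem 2.** A decomposition with at most $n$ bags is a certificate that can be checked in polynomial time, so the problem is in NP.

We reduce from 2-colourability of 3-uniform hypergraphs, which is NP-complete [7]. This problem asks for a 2-colouring of the vertices with no monochromatic triple. We may assume that the input has at least one triple. Let $\mathcal H$ be the disjoint union of **two copies** of the input.

### Construction

For each triple $e=\{x_0,x_1,x_2\}$ of $\mathcal H$, create six new elements $e_i^-$ and $e_i^+$, for $i\in\mathbb Z_3$. Also create the *left constraints* $(e_i^-;x_i,e_{i+1}^-)$ and the *right constraints* $(e_i^+;x_i,e_{i+1}^+)$. Let $I$ consist of $V(\mathcal H)$ and all new elements.

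The graph $G$ has vertex sets $A=\{a_u:u\in I\}$, $B=\{b_u:u\in I\}$ and $W=\{w_c:c\text{ a constraint}\}$, together with eight further vertices. Its edges are as follows.

- $a_ub_v$ is an edge if and only if $u=v$.
- All pairs in $A$ are adjacent, except $a_xa_y$ for each left constraint $(z;x,y)$.
- All pairs in $B$ are adjacent, except $b_xb_y$ for each right constraint $(z;x,y)$.
- $W$ is a clique. For $c=(z;x,y)$, the vertex $w_c$ is adjacent to all of $A\cup B$ except three vertices. These are $b_z,a_x,a_y$ if $c$ is a left constraint, and $a_z,b_x,b_y$ if $c$ is a right constraint.
- Four of the further vertices have neighbourhood exactly $A\cup W$. The other four have neighbourhood exactly $B\cup W$.

Each nonadjacent pair within $A$ or within $B$ has one index in $V(\mathcal H)$ and one outside it. So $A$ and $B$ are triad-free.

### A colouring gives a decomposition

Let $V^-$ and $V^+$ be the classes of a proper 2-colouring of $\mathcal H$. Order $I$ by listing first $V^-$, then all elements $e_i^-$, then all elements $e_i^+$, and finally $V^+$. For each triple $e$, choose $x_i\in V^-$ and $x_h\in V^+$, and arrange that
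$$e_i^-<e_{i-1}^-<e_{i-2}^-,\qquad e_{h-2}^+<e_{h-1}^+<e_h^+.$$
Then
$$\begin{aligned}z&>\min(x,y)&&\text{for every left constraint }(z;x,y),\\ z&<\max(x,y)&&\text{for every right constraint }(z;x,y).\end{aligned} \tag{9}$$

The bags
$$X_u=W\cup\{a_v:v\ge u\}\cup\{b_v:v\le u\}\qquad(u\in I),$$
taken in this order, form a path decomposition of $G[A\cup B\cup W]$.

If $u$ precedes all elements $e_i^+$, then $X_u\cap B$ is a clique. Otherwise $u$ follows all elements $e_i^-$, and $X_u\cap A$ is a clique. So a stable set of size four in $X_u$ must consist of some $w_c$ and its three non-neighbours. By (9), these three vertices never lie in the same bag.

The first bag includes $A\cup W$ and the last includes $B\cup W$. For each of the eight further vertices $v$, attach the bag $N[v]$ at the appropriate end. These bags also have independence number at most three. Hence $\text{tree-}\alpha(G)\le3$.

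### A decomposition gives a colouring

Complete the bags of a decomposition of independence number at most three. This gives a chordal supergraph $H$ of $G$ such that
$$\text{no stable set of size four in }G\text{ is a clique of }H. \tag{10}$$

In a chordal graph, the common neighbours of two nonadjacent vertices form a clique. So (10) and the eight further vertices force $A\cup W$ and $B\cup W$ to be cliques of $H$.

As in Yannakakis [10], the sets $N_u=\{v:a_ub_v\in E(H)\}$ are then linearly ordered by inclusion. Indeed, if $v\in N_u\setminus N_{u'}$ and $v'\in N_{u'}\setminus N_u$, then $a_ub_vb_{v'}a_{u'}$ is an induced 4-cycle of $H$. Order $I$ so that $v\le u$ implies $N_v\subseteq N_u$. Since $v\in N_v$, we have $a_ub_v\in E(H)$ whenever $v\le u$.

This order satisfies (9). Otherwise some $w_c$ and its three non-neighbours in $A\cup B$ would contradict (10).

Furthermore, for every left constraint $(z;x,y)$ and every right constraint $(z';x',y')$,
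$$\min(x,y)\le\max(x',y'). \tag{11}$$
Otherwise $\{a_x,a_y,b_{x'},b_{y'}\}$ would contradict (10).

Let $\theta\in I$ be the largest of the elements $\min(x,y)$ over all left constraints. Consider a triple $e=\{x_0,x_1,x_2\}$.

Let $e_i^-$ be the least of $e_0^-,e_1^-,e_2^-$. By (9), $x_i<e_i^-<e_{i+1}^-$. Hence $x_i=\min(x_i,e_{i+1}^-)\le\theta$.

Let $e_h^+$ be the greatest of $e_0^+,e_1^+,e_2^+$. By (9), $x_h>e_h^+>e_{h+1}^+$. Hence $x_h\ge\theta$, by (11).

At least one of the two copies of the input hypergraph does not contain $\theta$. Colour each vertex of that copy according to whether it precedes or follows $\theta$. Then every triple receives both colours, so the input is 2-colourable. ∎
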